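# The Simultaneous Interval Number Revisited: A Short Hardness Proof for Independent Domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beisegel, Chiarelli, Köhler, Milanič, Muršič, and Scheffler proved that the independent dominating set problem is W[1]-hard when parameterized by the simultaneous interval number $\mathsf{si}$, and that the Exponential Time Hypothesis excludes running time $f(\mathsf{si})\,n^{o(\mathsf{si})}$. We give a simpler proof. The edges of a graph are placed along a line, and each vertex is represented by this line with its own edges cut out. A variant of the reduction gives the same hardness for the dominating set problem, a case they left open. We also shorten their proofs of the pathwidth bound and of the hardness of coloring.

## 1 Introduction

Many NP-hard problems become easy on interval graphs, and it is natural to ask how far this tractability extends. Building on the simultaneous interval graphs of Jampani and Lubiw [8], Beisegel et al. [2] equip each interval with a set of labels and call two intervals adjacent if they intersect and share a label. The least number of labels needed to represent a graph is its *simultaneous interval number*. Bonomo-Braberman, Brandwein, and Sau [4] have since studied the computation of this parameter. Scheffler and Schleicher [12] have studied its analogues for other graph classes.

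The paper [2] contains several results. We take as its main theorem the last and most involved one: independent domination, although polynomial for every fixed number of labels, is W[1]-hard in that number. Its proof, the only one we know, encodes a vertex by the offset of a row of unit intervals. It needs color classes of equal size, shifts on two scales, and two extra labels assigned by parity and a case distinction. An exchange argument then shows that minimum solutions consist of complete rows.

**Our Contribution.** We reprove this theorem at full strength in Section 4.1, which is independent of Sections 2 and 3. Instead of shifting a row, we cut it at the edges incident with its vertex. This single device does two jobs:

- A cut identifies its vertex within a color class, so a solution cannot change rows.
- Two chosen rows are cut at the same place exactly when their vertices are adjacent.

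The padding, shifts, extra labels, and exchange argument all disappear. We also verify that the constructed representation uses the minimum number of labels.

As in [2], we reduce from multicolored independent set and use short intervals to force rows to be covered. Guard vertices and one test per edge also occur in the textbook reduction to dominating set [5, Theorem 13.9]. Related reductions along a time axis are known in scheduling [3, 7].

The other sections are supplements. Sections 2 and 3 shorten the proofs of two further headline results of [2], and Section 4.2 treats the dominating set problem. We do not revisit the algorithms of [2] or the NP-hardness of computing the parameter. No result of [2] is assumed.

**Definitions and Notation.** Graphs are finite and simple, intervals are open and non-empty, and $[k]=\{1,\dots,k\}$. A *$d$-simultaneous interval representation* of $G$ gives each vertex $v$ an interval $R(v)=(\ell(v),r(v))$ and a label set $L(v)\subseteq[d]$. Distinct vertices $u,v$ must be adjacent exactly when $R(u)\cap R(v)\ne\emptyset$ and $L(u)\cap L(v)\neq\emptyset$. The least possible $d$ is $\mathsf{si}(G)$.

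A *path decomposition* is a sequence of vertex sets, called *bags*, such that each vertex occupies a non-empty run of consecutive bags and each edge lies in a bag. The *pathwidth* $\mathsf{pw}(G)$ is the least $w$ for which bags of size at most $w+1$ suffice. The *linear mim-width* $\mathsf{lmim}(G)$ is the least $w$ admitting a vertex order in which, for every prefix, the bipartite graph of edges leaving the prefix has no induced matching with more than $w$ edges.

## 2 Pathwidth and Linear Mim-Width

The upper bound below uses the intervals and the label pairs of [2]. We replace the normalization of the decomposition and the sweep with active vertices and active labels by one greedy rule. The rule works because any two color classes span a forest, an idea familiar from homomorphisms of oriented and edge-colored graphs [1, 11]. Pathwidth bounds for other graph classes are studied in [12]. We have not compared the proofs there with ours and claim no priority for this argument. The lower bound is proved as in [2].

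**Theorem 2.1.** *For all graphs $G$, we have $\mathsf{lmim}(G)\le\mathsf{si}(G)\le\mathsf{pw}(G)^2+\mathsf{pw}(G)$.*

*Proof.* Take a path decomposition with bags of size at most $k=\mathsf{pw}(G)+1$. If $v$ occupies the bags numbered $a,\dots,b$, set $R(v)=(a-1,b)$. Order the vertices by their first bags. Call $u$ a *predecessor* of $v$ if $u$ comes before $v$ and their intervals intersect. All predecessors of $v$ lie in the first bag of $v$. Hence greedy coloring with $k$ colors gives different colors to intersecting intervals.

For each pair of colors, create two labels and process the vertices of these two colors in order. Such a vertex $v$ has at most one predecessor $u$ among them, since the vertices of a bag have distinct colors. Give $v$ one of the two labels: the one given to $u$ if $uv\in E(G)$, the other if $uv\notin E(G)$, and either if there is no such $u$.

Vertices with disjoint intervals are non-adjacent in $G$. Vertices with intersecting intervals have different colors, so they can only share a label of that color pair. By the rule, they do so exactly when they are adjacent. We have used $k(k-1)$ labels.

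For the lower bound, order the vertices of an optimal representation by right endpoints. Consider an induced matching across a prefix, and choose for each of its edges a label shared by both ends. Suppose that $ab$ and $a'b'$ receive the same label, where $a,a'$ lie in the prefix and $r(a)\le r(a')$. Then $\ell(b)<r(a)\le r(a')\le r(b)$, so $a'b$ is an edge, a contradiction. Thus the matching has at most $\mathsf{si}(G)$ edges. ∎

## 3 Coloring

Garey et al. [6] proved that it is NP-complete to decide, for a family of circular arcs and an integer $k$, whether $k$ colors suffice to give intersecting arcs different colors. Beisegel et al. adapt Marx's proof of this fact [10], starting from a disjoint paths problem. We observe that their gadget of three intervals applies to the arcs directly. The saving in this section comes only from this change of starting problem.

**Theorem 3.1.** *Coloring is NP-complete for graphs given with a $2$-simultaneous interval representation.*

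*Proof.* Membership in NP is clear. We may assume that there are at least $k$ arcs and that all endpoints are distinct. Choose a point $p$ that is not an endpoint. If more than $k$ arcs contain $p$, the answer is no. Otherwise, add very short arcs around $p$, with distinct endpoints, until exactly $k$ arcs contain it. The new arcs meet only arcs through $p$, so the answer does not change.

Cut the circle at $p$ and identify it with $(0,1)$. Arcs avoiding $p$ get the label set $\{1\}$. The $s$-th arc through $p$ splits into $(0,a_s)$ and $(b_s,1)$. Give both parts the label set $\{1,2\}$, and add $(a_s,b_s)$ with label set $\{2\}$.

A $k$-coloring of the arcs gives one of the new graph: use the color of the $s$-th arc for all three of its intervals. Conversely, consider a $k$-coloring of the new graph. The intervals with label $2$ just before $a_s$ form a $k$-clique, as do those just after $a_s$. These cliques differ only in $(0,a_s)$ and $(a_s,b_s)$, which therefore have the same color. The same argument applies at $b_s$. So both parts of each cut arc have the same color, and the intervals with label $1$ give a $k$-coloring of the arcs. ∎

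## 4 Domination

### 4.1 Independent Dominating Sets

**Problem 1** (Independent Dominating Set).
*Input:* A graph and an integer $K$.
*Question:* Is there an independent set $D$ with $|D|\le K$ such that every vertex outside $D$ has a neighbor in $D$?

**Problem 2** (Multicolored Independent Set).
*Input:* A graph $G$ and a partition of $V(G)$ into non-empty independent sets $V_1,\dots,V_k$.
*Question:* Are there pairwise non-adjacent vertices $v_1\in V_1,\dots,v_k\in V_k$?

The only external result we need is the following standard one, which is also the starting point in [2].

**Theorem 4.1** (see [5, Chapters 13 and 14]). *Multicolored Independent Set is W[1]-hard when parameterized by $k$. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(k)\,n^{o(k)}$ for any computable $f$.*

Fix an instance $G$ with $n$ vertices and edges $e_1,\dots,e_m$, and put $K=m+k$. For $p\in[2m+2]$, we call the interval $(p-1,p)$ *cell $p$*. Cell $2t$ is reserved for the edge $e_t$. We define a graph $G'$ by a representation with label set $[k]$ and two kinds of vertices.

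**Pieces.** For each $v\in V_i$, take the interval $(0,2m+2)$ and remove $[2t-1,2t]$ for every edge $e_t$ incident with $v$. The $\deg(v)+1$ remaining intervals are the *pieces of $v$*. Each becomes a new vertex with label set $\{i\}$.

The pieces of $v$ cover all cells except those of the edges incident with $v$. Every piece has an even left endpoint, so it contains an odd cell.

**Guards.** A *test* is a pair $(p,S)$ consisting of a cell number and a label set. We use the tests

- $(p,\{i\})$ for every odd $p$ and every $i\in[k]$;
- $(2t,\{i,j\})$ for every edge $e_t$, where $e_t$ joins $V_i$ and $V_j$;
- $(2m+2,[k])$, which serves only to make the representation optimal.

For each test $(p,S)$, add $K+1$ pairwise disjoint subintervals of cell $p$, each with label set $S$. These are its *guards*. A piece *passes* the test if it contains cell $p$ and its label lies in $S$.

```
cell      1   2   3   4   5   6   7   8
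edge          ac      bc      ad
a  {1}   ===     ===========     =======
b  {1}   ===========     ===============
c  {2}   ===     ===     ===============
d  {2}   ===================     =======
```

*Figure 1. The pieces for $V_1=\{a,b\}$, $V_2=\{c,d\}$ and the edges $ac,bc,ad$. Among the choices of one row per label, only $b,d$ covers every edge cell.*

Different tests in the same cell have disjoint label sets, so no two guards are adjacent. The neighbors of a guard are therefore exactly the pieces passing its test. A set of at most $K$ vertices omits some guard of each test, which gives the following.

**Observation 4.2.** *A set $D\subseteq V(G')$ with $|D|\le K$ dominates all guards if and only if every test is passed by a piece in $D$.*

**Lemma 4.3.** *The instance $G$ has a multicolored independent set if and only if $G'$ has an independent dominating set of size at most $K$.*

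*Proof.* For any choice of $v_1\in V_1,\dots,v_k\in V_k$, let $W$ be the set of all pieces of these vertices. It has three properties.

1. *$W$ is independent.* Pieces of the same $v_i$ are disjoint, and pieces of different $v_i$ have different labels.
2. *$W$ dominates all pieces.* Every piece with label $i$ contains an odd cell, and the pieces of $v_i$ cover all odd cells.
3. *$W$ passes all tests exactly when $\{v_1,\dots,v_k\}$ is independent.* The tests in odd cells and in the last cell are always passed. The test $(2t,\{i,j\})$ fails exactly when cell $2t$ was removed for both $v_i$ and $v_j$, that is, when $e_t=v_iv_j$.

If $\{v_1,\dots,v_k\}$ is independent, then $|W|=k+\sum_i\deg(v_i)\le k+m=K$. By these properties and Observation 4.2, $W$ is an independent dominating set.

Conversely, let $D$ be an independent dominating set with $|D|\le K$. By Observation 4.2, its pieces pass all tests. Fix $i\in[k]$. The test $(1,\{i\})$ shows that $D$ contains the first piece of some $v_i\in V_i$. We claim that it contains all pieces of $v_i$.

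Let $P\in D$ be a piece of $v_i$ other than the last. It ends at $2t-1$ for some edge $e_t$ incident with $v_i$. The test $(2t+1,\{i\})$ is passed by a piece $Q\in D$ of some $u\in V_i$. Since $D$ is independent, $Q$ is disjoint from $P$. Its left endpoint is even, so it equals $2t$. Thus $u$ is also incident with $e_t$. As $V_i$ is independent, $u=v_i$, and $Q$ is the next piece of $v_i$. The claim follows by induction.

Hence $D$ contains the set $W$ belonging to $v_1,\dots,v_k$. By property 2 and independence, $D$ contains no other piece. So $W$ passes all tests, and $\{v_1,\dots,v_k\}$ is independent by property 3. ∎

The next lemma repeats the argument of [2] for complete bipartite graphs.

**Lemma 4.4.** $\mathsf{si}(G')=k$.

*Proof.* The construction uses $k$ labels. For the lower bound, take the last piece of one vertex from each class, together with $k$ guards of the last test. These vertices induce $K_{k,k}$.

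Consider any representation of $K_{k,k}$. If one side has two disjoint intervals, then all intervals of the other side meet both and so pairwise intersect. In either case, some side has pairwise intersecting intervals. Its $k$ label sets are non-empty and pairwise disjoint, so at least $k$ labels occur. ∎

**Theorem 4.5** (Main theorem). *Independent Dominating Set is W[1]-hard with respect to the simultaneous interval number, even when a representation with exactly $\mathsf{si}$ labels is part of the input. Under the ETH, no algorithm solves it on $N$-vertex graphs in time $f(\mathsf{si})\,N^{o(\mathsf{si})}$ for any computable $f$.*

*Proof.* The graph $G'$ has $n+2m$ pieces and $(k+1)(m+1)(K+1)$ guards. Since $k\le n$, it has $n^{O(1)}$ vertices, and its representation can be computed in polynomial time. By Lemma 4.3 the two instances are equivalent. By Lemma 4.4 the representation is optimal and the parameter is $k$. Both claims now follow from Theorem 4.1. ∎

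### 4.2 Dominating Sets

The parameterized complexity of Dominating Set with respect to $\mathsf{si}$ is posed as a question in [2], and we know of no earlier answer. Without independence, a solution may change rows. We arrange the cuts so that it can do so in one direction only. Then we repeat the edge list until some copy sees no change, a device due to Lokshtanov, Marx, and Saurabh [9].

**Theorem 4.6.** *Theorem 4.5 also holds for Dominating Set.*

*Proof.* By duplicating vertices, assume that $V_i=\{v^i_1,\dots,v^i_q\}$ for all $i$. Assume also that $m\ge1$. Let $g_1,\dots,g_M$ consist of $kq$ consecutive copies of the edge list. Let $s(t,i)$ be the index of the end of $g_t$ in $V_i$, or $1$ if there is none.

We use the cells $1,\dots,Z$, where $Z=4qM+2q+2$. To obtain the pieces of $v^i_a$, remove from $(0,Z)$ the closures of the even cells
$$c(t,i,a)=4qt+2\bigl(a-s(t,i)\bigr),\qquad t\in[M].$$
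Give these pieces the label set $\{i\}$ and number them $0,\dots,M$ from left to right. Since $|a-s(t,i)|<q$, piece $t$ contains the odd cell $z_t=4qt+2q+1$ and no other cell $z_{t'}$.

The tests are $(p,\{i\})$ for all odd $p$ and all $i$, the test $(Z,[k])$, and $(4qt,\{i,j\})$ whenever $g_t$ joins $V_i$ and $V_j$. For such $t$, a vertex of $V_i\cup V_j$ has cell $4qt$ removed exactly when it is an end of $g_t$. Put $K=k(M+1)$ and add $K+1$ guards per test.

The construction has polynomial size, and Observation 4.2 and Lemma 4.4 hold with the same proofs. As before, the $K$ pieces of a multicolored independent set form a dominating set.

Conversely, let $D$ be a dominating set with $|D|\le K$. The $K$ tests $(z_t,\{i\})$ require distinct pieces. Thus $D$ consists of exactly one piece with number $t$ and label $i$ for each $t$ and $i$. Say that it belongs to $v^i_{a(t,i)}$.

If $a(t-1,i)<a(t,i)$, then the odd cell $c(t,i,a(t-1,i))+1$ lies between the chosen pieces $t-1$ and $t$. No piece of $D$ with label $i$ covers it, which is impossible. Hence $a(t,i)$ is non-increasing in $t$, and the $k$ sequences change at most $k(q-1)<kq$ times in total.

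Some copy of the edge list therefore contains no change: there are $a_1,\dots,a_k$ with $a(t-1,i)=a(t,i)=a_i$ for all $i$ and all $t$ in that copy. For such $t$, the test $(4qt,\{i,j\})$ can only be passed by a piece numbered $t-1$ or $t$. So it is passed by a piece of $v^i_{a_i}$ or of $v^j_{a_j}$, and that vertex is not an end of $g_t$. Every edge occurs in the copy, so $\{v^1_{a_1},\dots,v^k_{a_k}\}$ is independent. Theorem 4.1 completes the proof. ∎

## 5 Conclusion

Independent domination is already hard for $k$ lines that are cut into pieces and interact only through guards. As in [2], the solutions in our reduction grow with the number of edges of $G$. The reduction therefore does not decide the complexity of Independent Dominating Set when the solution size is added to the parameter.

## References

1. N. Alon and T. H. Marshall. Homomorphisms of edge-colored graphs and Coxeter groups. *J. Algebraic Combin.* 8:5–13, 1998.
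2. J. Beisegel, N. Chiarelli, E. Köhler, M. Milanič, P. Muršič, and R. Scheffler. The simultaneous interval number: A new width parameter that measures the similarity to interval graphs. *SWAT 2024*, LIPIcs 294, 7:1–7:20. arXiv:2404.10670.
3. H. L. Bodlaender and M. van der Wegen. Parameterized complexity of scheduling chains of jobs with delays. arXiv:2007.09023, 2020.
4. F. Bonomo-Braberman, E. Brandwein, and I. Sau. Computing parameters that generalize interval graphs using restricted modular partitions. arXiv:2512.22975, 2025.
5. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
6. M. R. Garey, D. S. Johnson, G. L. Miller, and C. H. Papadimitriou. The complexity of coloring circular arcs and chords. *SIAM J. Algebraic Discrete Methods* 1(2):216–227, 1980.
7. D. Hermelin, Y. Itzhaki, H. Molter, and D. Shabtay. Hardness of interval scheduling on unrelated machines. arXiv:2206.12825, 2022.
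8. K. R. Jampani and A. Lubiw. Simultaneous interval graphs. *ISAAC 2010*, Part I, 206–217.
9. D. Lokshtanov, D. Marx, and S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Trans. Algorithms* 14(2), 2018.
10. D. Marx. A short proof of the NP-completeness of circular arc coloring. Manuscript, 2003.
11. A. Raspaud and É. Sopena. Good and semi-strong colorings of oriented planar graphs. *Inform. Process. Lett.* 51:171–174, 1994.
12. R. Scheffler and P. W. Schleicher. Simultaneous graph parameters and how to bound them. arXiv:2608.06055, 2026.
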